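# Coarsening nearly minimises mass: bounds on pattern selection in reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Far from onset, a Turing pattern usually loses peaks before it settles, and a wide range of final peak numbers is stable. Simulations suggest that the number selected is the one that minimises the mass of the fast species. Here we prove quantitative forms of this principle for the equations that govern narrow peaks. For dilute spots in two or three dimensions with log-concave random initial masses, the final number is asymptotically between $1/e$ and $1$ times the mass-minimising number, however fine the initial pattern. For Brusselator-type kinetics the lower constant is $0.53$, and the final mass is within 20% of its minimum. In one dimension, with molecular noise, coarsening arrests at the mass-minimising wavelength up to a power of the logarithm of the number of molecules. We also show that both statements fail without randomness.

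## Introduction

Reaction and diffusion can organise a uniform medium into a periodic pattern [1]. Near the onset of the instability, linear analysis and amplitude equations tell us which pattern appears [2]. Far from onset they do not. The first peaks to form compete for a shared substrate, and many disappear before the pattern becomes stationary.

Subramanian and Murray [3] proposed a simple rule for the outcome. They calculated the mass of the fast species in a regular $n$-peak pattern and minimised it over $n$. The minimiser agreed with the most frequent result of their one-dimensional simulations, and they suggested that the rule extends to higher dimensions. They gave no dynamical derivation of it.

Other work has approached selection through stability. Competition thresholds are known for spike patterns [4,5]. Brauns *et al.* [6] and Weyer, Brauns and Frey [7] obtained them for general, nearly mass-conserving kinetics. They argued from growth rates, scaling and simulations that coarsening stops at the threshold. Turnover arrests the ripening of chemically active droplets in a similar way [8], and Bauermann *et al.* [9] have described how the surviving droplets approach a common size.

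A stability threshold limits the final number of peaks from one side only. It explains why too many peaks cannot remain, but it does not exclude that coarsening removes far more than necessary. This is a real concern, because the stable band is very wide [6,7] and regular patterns can lose half or all of their peaks in one event [10]. To our knowledge, no previous result bounds this overshoot uniformly in the fineness of the initial pattern.

In the following we supply such bounds, and so place the selected pattern near the mass minimiser from both sides. We first reduce the reaction–diffusion system to equations for the peak masses. This step is the usual formal asymptotics. All subsequent results are proved for the reduced equations, with the longer arguments given in the appendices.

## The model

We start from the system of Ref. [3],

$$
\begin{aligned}
\partial_tu&=D_u\nabla^2u-\beta u(u+v)^2+\gamma v+\delta(c-u),\\
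\partial_tv&=D_v\nabla^2v+\beta u(u+v)^2-\gamma v-\delta v,
\end{aligned}\tag{1}
$$

with $D_v\ll D_u$ and slow turnover, $\delta\ll\gamma$. The total mass relaxes to a value $K$, equal to $c$ times the size of the domain, and we fix it there. As in Ref. [3], the mass of the fast species, $M$, is the spatial average of $u$.

We consider narrow peaks that contain nearly all the mass and adjust their shape faster than their content. A peak of mass $m$ then holds the fast species at a level $\eta(m)$ [6,7]. For Eq. (1), when $D_vv\ll D_uu$, the profile is $v=(3\gamma/2\beta u)\,\mathrm{sech}^2(x/2\epsilon)$ with $\epsilon=\sqrt{D_v/\gamma}$. Its mass is inversely proportional to $u$, so

$$
\eta(m)=Am^{-\alpha}\tag{2}
$$

with $\alpha=1$. The same exponent holds in two dimensions and for the Brusselator. Other kinetics give other exponents, such as $\alpha=2/3$ [6].

Adding the two equations in (1) eliminates the conversion terms. Between peaks we obtain $D_u\nabla^2u+\delta c=0$, and at a peak

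$$
\dot m_i=q_i-\delta m_i,\tag{3}
$$

where $q_i$ is the diffusive influx. A peak is removed when its mass reaches zero. We keep the positions fixed, since narrow peaks move much more slowly than they compete [7].

### Spots

In a planar domain of diameter $L$, the field near spot $i$ is $\eta(m_i)+(q_i/2\pi D_u)\ln(r/\epsilon)$. At leading order in $1/\ln(L/\epsilon)$, it matches the uniform far field $M$ if $q_i=g\,[M-\eta(m_i)]$, where $g=2\pi D_u/\ln(L/\epsilon)$.

Saturated droplets are described in the same way, with $M$ and $\eta$ measured from the saturation level. They have $\eta\propto1/R$, where $R$ is the radius. This gives $\alpha=1/2$ in two dimensions. In three dimensions, the dilute mean-field approximation gives $g=4\pi D_uR\propto m^{1/3}$ [8,11].

All these cases have the form

$$
\dot m_i=g(m_i)M-f(m_i),\qquad M=\frac{\sum_if(m_i)}{\sum_ig(m_i)},\tag{4}
$$

with $f=g\eta+\delta m$. The second equation keeps the total mass at $K$. We use only the following properties, which the examples share.

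- The functions $f$ and $g$ are positive and analytic on $(0,\infty)$.
- The function $g$ is concave, while $f$ is convex and bounded away from zero near $m=0$.
- The ratio $\phi=f/g$ diverges as $m\to0$. There is a mass $m_*$ with $\phi'<0$ below it and $\phi'>0$ above it.

### Peaks on a ring

Consider now a ring of length $L$, with $0<\alpha\le1$. We measure mass in molecules and choose the other units so that $c=D_u=A=1$. Then $K=L$.

Let $\ell_i$ be the gap between surviving peaks $i$ and $i+1$. Put $V_i=(\ell_{i-1}+\ell_i)/2$ and $u_i=m_i^{-\alpha}$. The field $u$ is a parabola in each gap, and Eq. (3) becomes

$$
\dot m_i=\frac{u_{i+1}-u_i}{\ell_i}-\frac{u_i-u_{i-1}}{\ell_{i-1}}+\delta(V_i-m_i).\tag{5}
$$

We also study Eq. (5) with shot noise. The masses are then integers, and single molecules move in two ways.

- Peak $i$ sends a molecule across each adjacent gap at rate $u_i/\ell$, where $\ell$ is the length of that gap.
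- Each molecule is replaced at rate $\delta$ by a new one, which is captured by peak $j$ with probability $V_j/L$.

An empty peak is removed permanently. Pairing decay with production keeps the total mass fixed. The mean rate of change of $m_i$ is exactly the right-hand side of Eq. (5). We adopt this Markov chain as our model of molecular noise.

## Steady states and mass minimisation

For spots, a steady state has $\phi(m_i)=M$ for every $i$. Hence $M\ge\phi(m_*)$, and the mass-minimising number is

$$
n_M=K/m_*.
$$

Differences between nearly equal spots grow at rate $g'M-f'=-g\phi'$. So for dilute spots, the mass minimiser is exactly the threshold of competition.

On the ring it is useful to measure how unevenly the mass is distributed. Let $\psi(x)$ be the function of zero mean that jumps by $m_i$ at peak $i$ and has slope $-1$ elsewhere. We define three functions that are constant on each gap:

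- $\bar\psi$, the average of $\psi$ over the gap;
- $G=(u_{i+1}-u_i)/\ell_i$;
- $J=G-\delta\bar\psi$.

All three have zero mean. The jump of $\bar\psi$ at peak $i$ is $m_i-V_i$. Equation (5) therefore says that $\dot m_i$ is the jump of $J$, or equivalently $\partial_t\psi=J$. Summing by parts, with the $L^2$ product on the ring, gives

$$
\langle\bar\psi,J\rangle=\sum_i(V_i-m_i)u_i-\delta\|\bar\psi\|^2.\tag{6}
$$

Let $\xi_i$ be the mean of the two values of $\psi$ at peak $i$. Integrating $\psi^2$ over each gap gives

$$
\|\psi\|^2=\|\bar\psi\|^2+\sum_i\frac{\ell_i^3}{12}=\sum_i\Big(\frac{m_i^3}{12}+m_i\xi_i^2\Big),\tag{7}
$$

a decomposition familiar from the one-dimensional Coulomb gas [12]. Since $LM=\sum_i(V_iu_i+\delta\ell_i^3/12)$, every state satisfies

$$
LM=\sum_im_i^{1-\alpha}+\delta\|\psi\|^2+\langle\bar\psi,J\rangle.\tag{8}
$$

In a steady state $J=0$, and Eqs. (7) and (8) give

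$$
M=\sum_i\frac{m_i}{L}\big[\mu(m_i)+\delta\xi_i^2\big],\qquad \mu(\ell)=\ell^{-\alpha}+\frac{\delta\ell^2}{12}.
$$

The function $\mu$ is minimal at

$$
\ell_M=(6\alpha/\delta)^p,\qquad p=\frac1{2+\alpha}.\tag{9}
$$

Thus $M\ge\mu(\ell_M)$ for every steady state, whatever the number, sizes and positions of its peaks. Equality requires $m_i=\ell_M$ and $\xi_i=0$, which is the regular pattern of spacing $\ell_M$.

The alternating mode of a regular pattern grows at rate $4\alpha\ell^{-2-\alpha}-\delta$. The competition threshold [6,7] is therefore $(2/3)^p\ell_M$, a fixed fraction of $\ell_M$.

## Competition and pattern selection

### Spots

We start with $n_0\ge n_M$ spots of masses $m_i=KX_i/\sum_jX_j$. The $X_i$ are independent copies of a positive, continuous random variable $X$ for which $\ln P(X>x)$ is concave. This includes truncated Gaussian, uniform and exponential distributions, of arbitrarily small width.

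Define $\theta$ by

$$
\phi(\theta m_*)=\phi\big((1+\theta)m_*\big),\qquad 0<\theta<1.\tag{10}
$$

The root exists and is unique, because the difference of the two sides decreases from $+\infty$ at $\theta=0$ to a negative value at $\theta=1$.

**Result 1.** *Almost surely, Eq. (4) converges to a steady state. Let $n_\infty$ be its number of spots and $M_\infty$ its value of $M$. Fix $f$, $g$ and $\varepsilon>0$. With probability tending to one as $n_M\to\infty$,*

$$
(e^{-\theta}-\varepsilon)\,n_M\le n_\infty\le n_M+1,\qquad
\phi(m_*)\le M_\infty\le\phi(e^\theta m_*)+\varepsilon.\tag{11}
$$

*The convergence of the probability is uniform in $n_0$ and in the distribution of $X$.*

Since $\theta<1$, the lower constant exceeds $1/e$ for all admissible kinetics. For the examples above, with $y=m/m_*$, we obtain the following values.

| System | $\phi$ proportional to | $\theta$ | $n_\infty/n_M$ at least | $M_\infty/\phi(m_*)$ at most |
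|---|---|---|---|---|
| 2D spots, $\alpha=1$ | $y^{-1}+y$ | $(\sqrt5-1)/2$ | 0.53 | 1.20 |
| 2D droplets | $y^{-1/2}+y/2$ | $\approx0.60$ | 0.54 | 1.11 |
| 3D droplets | $y^{-1/3}+y^{2/3}/2$ | $\approx0.61$ | 0.54 | 1.05 |

In each case, mass minimisation predicts the final number within a factor of two, even if almost all the initial spots are lost.

The proof, in Appendix A, rests on concavity. Every spot obeys the same equation, whose right-hand side is concave in $m$. The largest spots therefore cannot pull away from the rest. When the number has fallen to $n_M$, a definite fraction of the spots is already too large to be eliminated. Log-concavity has been used in this way by Conlon to bound the rate of unarrested ripening [13], and the underlying inequalities are classical in reliability theory [14]. Here we use it to count permanent survivors.

### Peaks on a ring

On the ring, each peak sees a different environment and this argument is unavailable. We use the noise instead.

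Assume that $0<\delta\le1$, that $L\ge\max(3,\delta^{-p})$, and that all initial gaps are at least $1$. Write $\ell(t)=L/n(t)$ for the mean spacing and $\Lambda=\ln L$. We measure the initial coarseness by $\ell_0^2=12\|\psi(0)\|^2/L$, so that $\ell_0$ is the spacing if the initial pattern is regular. Finally, let

$$
\Gamma(\lambda)=\frac{2\alpha}{\lambda(\lambda+1)^{1+\alpha}}-\delta.
$$

Below, $C$ denotes constants that depend only on $\alpha$.

**Result 2.** *The following hold for the noisy chain, from any initial state.*

*(a) If $1\le\lambda<L$ and $\Gamma=\Gamma(\lambda)>0$, then*

$$
P\big(\ell(t)\le\lambda\big)\le2^{-\lfloor t/t_\lambda\rfloor},\qquad t_\lambda=\frac{24}{\Gamma}\ln\frac{24L}{\Gamma}.\tag{12}
$$

*(b) For $t\ge1/\delta$,*

$$
\mathbb E\,\ell(t)^2\le C\big(\ell_0^2+\Lambda^q\ell_M^2+\delta tL\big),\tag{13}
$$

*where $q=\alpha/(2+\alpha)$ if $\alpha<1$ and $q=4/3$ if $\alpha=1$. The mean of $M$ over $[t,t+1/\delta]$ has expectation at most $\delta$ times a bound of the same form.*

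To interpret this, take $\delta\to0$ and $\ell_0\le\ell_M\ll L$, and put $n_M=L/\ell_M$. Consider any time in the range

$$
\ln L\ll\delta t\le L/n_M^2.\tag{14}
$$

Recall that $L$ is the number of molecules, so this range is long when molecules are plentiful. For fixed $\varepsilon,B>0$, Eqs. (12) and (13) give

$$
(1-\varepsilon)\,3^{-p}\,\ell_M\le\ell(t)\le B\,\Lambda^{q/2}\ell_M\tag{15}
$$

with probability at least $1-C/B^2-o(1)$. For $\alpha=1$ the two ends are about $0.69\,\ell_M$ and a multiple of $(\ln L)^{2/3}\ell_M$. The time-averaged mass is, in expectation, within a factor $C\Lambda^q$ of its minimum $\mu(\ell_M)$.

Part (a) is proved in Appendix B. Competition expands volumes in the space of masses, so a noisy system cannot stay long among the limited number of fine patterns. Part (b), proved in Appendix C, shows that such rapid coarsening leaves too little time to carry mass over long distances.

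## The role of randomness

Neither result holds for all small perturbations of a regular pattern under deterministic dynamics.

For spots, take $n_0$ so large that $K/n_0<m_*$ and $\phi(K/n_0)>\phi(K)$. Make one spot slightly larger than the others, which are equal. The small spots remain equal, and their value of $\phi$ exceeds that of the large spot by a margin that never closes. They all vanish, and $n_\infty=1$.

On the ring, the corresponding statement is as follows.

**Result 3.** *Consider a regular pattern of at least two peaks, with spacing $h$, and suppose that $\delta L^2<4\alpha h^{-\alpha}$. Every neighbourhood of it contains an open set of initial masses from which Eq. (5) coarsens to a single peak. For the noisy chain, the factor $\Lambda^{q/2}$ in Eq. (15) cannot be replaced by a constant.*

Repeating such a solution periodically gives final spacings of order $\delta^{-1/2}$ at fixed $h$, far above $\ell_M\propto\delta^{-p}$. The proof, in Appendix D, runs the dynamics backwards. Eichenberg [15] used this device to construct special solutions of the corresponding model without turnover [16].

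## Discussion

Mass minimisation was proposed as an empirical rule [3], and selection at the competition threshold was inferred from linear growth rates and simulations [6,7]. We have shown that the two predictions coincide for dilute spots and differ by a fixed factor on a ring. We have then bounded how far the nonlinear dynamics can depart from them. For spots, the bounds are explicit constants. On the ring, they determine the scaling of the selected wavelength up to a logarithm.

Result 3 and the corresponding example for spots show that any such principle must be statistical. A prepared perturbation can direct the mass into a few peaks. Log-concave disorder prevents this for spots, and molecular noise prevents it on the ring.

The results have limits. They concern the reduced equations, and we have not proved error bounds for the reduction from Eq. (1). They do not follow the later drift of the peaks. They are informative for patterns with many peaks, and so do not explain the close agreement found in Ref. [3] for a handful of peaks. We do not claim that the constant $e^{-\theta}$ or the exponent $q$ is optimal. It remains open whether, on the ring, independent random initial masses give a constant-factor bound without any subsequent noise.

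## Appendix A: The number of surviving spots

### Order and concavity

Label the spots so that $m_1(0)>m_2(0)>\cdots$. Being positive and concave, $g$ is nondecreasing.

The difference of two masses grows at a relative rate equal to the average of $g'M-f'$ between them. This is at least $-f'(K)$. Hence the order is preserved, and spots vanish one at a time, smallest first. Since $K/n_0\le m_1\le K$, the equation for $m_1$ shows that $M$ is integrable over bounded time intervals. It follows that all masses have limits at removal times, so the solution continues uniquely.

The function $H(x)=-\ln P(X>x)$ is convex, and the $H(X_i)$ are independent unit exponentials. Write them in decreasing order as $E_1>E_2>\cdots$. Then $m_i(0)$ is a concave increasing function of $E_i$.

For the realised function $M(t)$, let $F_t$ be the flow of $\dot m=g(m)M-f(m)$. It is defined on the interval spanned by the initial masses of the spots alive at time $t$, and

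$$
F_t'(m)=\exp\int_0^t\big[g'(F_\tau(m))M(\tau)-f'(F_\tau(m))\big]\,d\tau .
$$

This derivative is positive and nonincreasing in $m$. Thus the points $(E_i,m_i(t))$ of the surviving spots lie on a concave graph. For each surviving $j$ there is therefore a slope $\sigma$ such that

$$
m_i\le m_j+\sigma(E_i-E_j)\quad\text{for all surviving } i.\tag{A1}
$$

### A spot that cannot vanish

Let $r=\lfloor n_M\rfloor$. Define comparison masses $\hat m_i=s(E_i-E_r)$ for $i\le r$, with $s$ chosen so that they sum to $K$. Let $\hat T$ be the mean of $\hat m_1,\dots,\hat m_j$. Suppose that $j<r$ satisfies

$$
\sum_{i\le r}(E_i-E_j)>0,\qquad \hat m_j<m_*,\qquad \phi(\hat m_j)<\phi(\hat T).\tag{A2}
$$

The last two conditions imply $\hat T>m_*$. We claim that spot $j$ never vanishes. This is clear if the number of spots $n$ never falls to $r$, so assume that it does.

Consider a time at which $j\le n\le r$ and $m_j\le\hat m_j$. The sum $\sum_{i\le n}(E_i-E_j)$ is positive, because it omits only negative terms from the sum in (A2). If $\sigma<s$, summing (A1) would give

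$$
K<\sum_{i\le n}\big[\hat m_j+s(E_i-E_j)\big]=\sum_{i\le n}\hat m_i\le K.
$$

Hence $\sigma\ge s$, and (A1) yields

$$
m_i\le\hat m_i\quad\text{for } j\le i\le n.\tag{A3}
$$

When $n=r$ this is impossible, since $\hat m_r=0$. So $m_j>\hat m_j$ at the first time that $n=r$.

Suppose that later $m_j\le\hat m_j$. By (A3), the mean $T$ of the $j$ largest masses is at least $\hat T$. Jensen's inequality then gives

$$
\frac{\sum_{i\le j}f(m_i)}{\sum_{i\le j}g(m_i)}\ge\frac{f(T)}{g(T)}\ge\phi(\hat T).
$$

Every remaining spot has $m_i<m_j<m_*$, and so $\phi(m_i)>\phi(m_j)$. Now $M$ is the $g$-weighted mean of the $\phi(m_i)$. It therefore exceeds $\phi(m_j)$ whenever $\phi(m_j)<\phi(\hat T)$.

By (A2), this makes $\dot m_j=g(m_j)[M-\phi(m_j)]$ positive whenever $m_j$ is at or slightly below $\hat m_j$. So $m_j$ never falls below $\hat m_j$, and $n_\infty\ge j$.

### Choice of $j$

The exponential distribution has no memory. The differences $E_i-E_r$ with $i<r$ are therefore the ordered values of $r-1$ independent unit exponentials, whatever $n_0$ and $H$ may be.

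Fix $\vartheta\in(\theta,1)$ and take $j=\lceil e^{-\vartheta}r\rceil$. As $r\to\infty$, the law of large numbers gives

$$
\frac1r\sum_{i\le r}(E_i-E_r)\to1,\qquad E_j-E_r\to\vartheta,\qquad \frac1j\sum_{i\le j}(E_i-E_r)\to1+\vartheta
$$

in probability. Since $K/r\to m_*$, we have $\hat m_j\to\vartheta m_*$ and $\hat T\to(1+\vartheta)m_*$. By Eq. (10), all three conditions in (A2) hold with probability tending to one. Taking $\vartheta$ close to $\theta$ proves the lower bound on $n_\infty$.

### The final state

Suppose that $n\ge2$ spots remain after the last removal. If the smallest mass $m_n$ became small enough, $\phi(m_n)$ would be the largest of the $\phi(m_i)$ and at least $2\phi(m_1)$. Spot 1 has weight at least $1/n$ in $M$. We would then have $\dot m_n\le-f(m_n)/2n$ from that time on, and another removal would follow. Hence the masses stay bounded away from zero.

On the simplex $\sum m_i=K$, Eq. (4) is the gradient flow of $\sum_i\int^{m_i}\phi$ for the metric $\sum_idm_i^2/g(m_i)$. By Łojasiewicz's theorem [17], a trajectory of an analytic gradient flow that stays in a compact set converges to a single critical point.

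In the limit, each mass is a root of $\phi(m)=M_\infty$. Two masses cannot tend to the same root $m<m_*$, since their nonzero difference would eventually grow at a rate close to $-g\phi'(m)>0$. So all but at most one tend to a common value $b\ge m_*$, and $(n_\infty-1)b\le K$.

This gives $n_\infty\le n_M+1$ and $M_\infty=\phi(b)\le\phi\big(K/(n_\infty-1)\big)$. With the lower bound on $n_\infty$, Result 1 follows.

## Appendix B: Fine patterns do not last

The proof counts the ways of entering a state. Lazar and Pemantle [18] computed related pre-image volumes for a deterministic coarsening model.

Put $\nu=L/\lambda>1$, $\Gamma=\Gamma(\lambda)\in(0,1]$ and $z=\Gamma/12$. Suppose first that the chain starts from a state $m^0$ with $n_0$ peaks, where $\nu\le n_0<2\nu$. Let $\mathcal R$ be the set of states supported on these peaks and having $n\ge\nu$. Since $n$ never increases, the forward equation is closed on $\mathcal R$.

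We apply the forward operator to the weight $z^{n(m)}$. A predecessor of $m$ differs from it by one molecule, which has moved from some site $i$. Define

$$
d_i=m_i^{-\alpha}-(m_i+1)^{-\alpha}\ge\alpha(m_i+1)^{-1-\alpha}.\tag{B1}
$$

If $i$ is occupied in $m$, the predecessor has the same peaks, with mass $m_i+1$ at $i$. The total rate of all such arrivals, minus the rate of leaving $m$, is at most

$$
-\sum_id_i\Big(\frac1{\ell_{i-1}}+\frac1{\ell_i}\Big)+\delta n.
$$

We have $1/\ell_{i-1}+1/\ell_i\ge2/V_i$, and both $m_i$ and $V_i$ have mean $L/n$. The inequality between arithmetic and geometric means then bounds this expression by $-n\Gamma(L/n)\le-\nu\Gamma$.

If $i$ is empty in $m$, the predecessor has one more peak, which holds a single molecule. That molecule leaves at total rate at most $2+\delta\le3$. These arrivals carry an extra factor $z$, and contribute at most $3zn_0\le\nu\Gamma/2$.

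Thus $z^{n(m)}e^{-\nu\Gamma t/2}$ is a supersolution of the forward equation on $\mathcal R$. Comparison with the initial point mass at $m^0$ shows that each state in $\mathcal R$ has probability at most $z^{-n_0}e^{-\nu\Gamma t/2}$. There are at most $(2L)^{n_0}$ such states, so

$$
P\big(n(t)\ge\nu\big)\le(24L/\Gamma)^{2\nu}e^{-\nu\Gamma t/2}.
$$

Integrating the smaller of this bound and $1$, the mean time to reach $n<\nu$ is at most $(6/\Gamma)\ln(24L/\Gamma)$.

For an arbitrary initial state, apply this estimate successively at the levels $2^k\nu\le L$. Since $\Gamma(\lambda/2^k)\ge2^k\Gamma(\lambda)$, the mean times sum to at most $t_\lambda/2$. From any state, the chain therefore reaches $n<\nu$ within time $t_\lambda$ with probability at least $1/2$. The Markov property gives Eq. (12).

We need one consequence. Let $\lambda_1=(\alpha/4\delta)^p<L$. For $1\le\lambda\le\lambda_1$ we have $\Gamma\ge\alpha\lambda^{-2-\alpha}/4$, so $t_\lambda\le C\Lambda\lambda^{2+\alpha}$. Integrating Eq. (12) with respect to $y=1/\lambda$ gives

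$$
\frac{\mathbb E\,n(t)}L\le\frac1{\lambda_1}+\int_0^\infty2e^{-ty^{2+\alpha}/C\Lambda}\,dy\le C\Big(\frac\Lambda t\Big)^p\quad\text{for } t\le1/\delta.\tag{B2}
$$

## Appendix C: Coarsening does not overshoot

### A time-dependent potential

Following the strategy of Kohn and Otto [19], we combine an energy with a weak norm of the mass distribution. Let

$$
\mathcal F=\sum_i\sum_{k=1}^{m_i}k^{-\alpha},\qquad
W=\tfrac12\|\psi\|^2+a(t)\mathcal F,\qquad
a(t)=\min\big(\sqrt{t/\delta},\,1/\delta\big).
$$

Since $a(0)=0$, the large energy of a fine initial pattern does not enter $W(0)=L\ell_0^2/24$.

Let $Q$ be the generator of the chain. Because $\psi$ is linear in the masses, $Q\psi=J$. Moving one molecule along an arc of length $\ell$ changes $\psi$ by a function of squared norm $\ell(1-\ell/L)$. This is at most $\ell$ for a hop and at most $L/4$ for a replacement. Hence

$$
0\le Q\tfrac12\|\psi\|^2-\langle\bar\psi,J\rangle\le\sum_iu_i+\frac{\delta L^2}8.\tag{C1}
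$$

Moving a molecule from $i$ to $j$ changes $\mathcal F$ by $u_j-u_i-d_j$. We sum by parts and keep only those terms in $d_j$ that come from hops from the right. For $n\ge2$ this gives

$$
Q\mathcal F\le-\langle G,J\rangle-\mathcal N,\qquad \mathcal N=\sum_i\frac{u_{i+1}d_i}{\ell_i}\ge0.
$$

With $G=J+\delta\bar\psi$, we obtain

$$
(\partial_t+Q)W\le(1-a\delta)\langle\bar\psi,J\rangle-a\big(\|J\|^2+\mathcal N\big)+a'\mathcal F+\sum_iu_i+\frac{\delta L^2}8.\tag{C2}
$$

When $n=1$ there are no transitions, and (C3) and (C4) below hold trivially.

### Times up to $1/\delta$

Here $a'\ge1/2$, so $\sum u_i\le n\le\mathcal F\le2a'\mathcal F$. Completing the square in $J$ gives

$$
(\partial_t+Q)W\le\frac W{2a}+3a'\mathcal F+\frac{\delta L^2}8.\tag{C3}
$$

For $\alpha<1$, concavity gives $\mathcal F\le L(n/L)^\alpha/(1-\alpha)$. For $\alpha=1$ we have $\mathcal F\le n(1+\Lambda)$. In both cases, Jensen's inequality and (B2) yield

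$$
\mathbb E\mathcal F(t)\le CL\Lambda^qt^{-\alpha p}.
$$

Now $\int_0^{1/\delta}dt/2a=1$. Also, since $\alpha p\le1/3$, we have $\int_0^{1/\delta}a't^{-\alpha p}dt\le3\delta^{-2p}$. Gronwall's inequality therefore gives

$$
\mathbb EW(1/\delta)\le CL\big(\ell_0^2+\Lambda^q\ell_M^2+L\big).
$$

### Later times

Now $a=1/\delta$, so the first and third terms in (C2) vanish. It remains to absorb $\sum u_i$. We use

$$
\|J\|^2\ge\frac{\|J\|^2}L\ge\frac{\|G\|^2}{2L}-\frac{\delta^2\|\psi\|^2}L .
$$

By (B1), $d_i\ge\alpha u_i/4L$. Treating the cases $u_{i+1}\ge u_i/2$ and $u_{i+1}<u_i/2$ separately, we find

$$
\frac{(u_{i+1}-u_i)^2}{2L}+u_{i+1}d_i\ge\frac{\alpha u_i^2}{8L}.
$$

Each molecule contributes a sawtooth of squared norm $L/12$ to $\psi$, so $\|\psi\|^2\le L^3/12$. Thus

$$
QW\le\sum_i\Big(u_i-\frac{\alpha u_i^2}{8L\delta\ell_i}\Big)+\frac{5\delta L^2}{24}
\le\sum_i\frac{2L\delta\ell_i}\alpha+\frac{5\delta L^2}{24}\le\frac{3\delta L^2}\alpha.\tag{C4}
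$$

Hence $\mathbb EW(t)\le CL(\ell_0^2+\Lambda^q\ell_M^2+\delta tL)$ for $t\ge1/\delta$. By convexity and Eq. (7),

$$
\ell(t)^2\le\frac1L\sum_i\ell_i^3\le\frac{24W}L,
$$

which proves Eq. (13).

Finally, $\sum m_i^{1-\alpha}\le\mathcal F$, so Eqs. (8) and (C1) give $LM\le2\delta W+Q\tfrac12\|\psi\|^2$. Average this over $[t,t+1/\delta]$ and take expectations. The last term contributes at most $\delta\,\mathbb EW(t+1/\delta)$, which proves the bound on the mass.

## Appendix D: Overshoot from prepared initial states

Let the peaks be at $x_i=ih$ for $i=0,\dots,N-1$, with $L=Nh$.

### States that end in one peak

Put $\zeta(x)=x(L-x)/2$ and $Z=\sum_im_i\zeta(x_i)$. While peak $0$ and at least one other peak survive, summation by parts in Eq. (5) gives

$$
\dot Z\le-\sum_{i\ne0}V_iu_i+Lu_0+\frac{\delta L^3}8.\tag{D1}
$$

For $i\ne0$ we have $\zeta(x_i)\ge hL/4$. So if $Z<Z_1=\omega hL^2/4$, these peaks together hold less than $\omega L$. For $\omega\le1/2$, the right-hand side of (D1) is then at most

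$$
-L^{1-\alpha}\Big(\frac{\omega^{-\alpha}}N-2^\alpha-\frac{\delta L^{2+\alpha}}8\Big).
$$

Choose $\omega$ so that the bracket is at least $1$. Then $Z$ reaches zero in finite time, and only peak $0$ remains. Equation (D1) also shows that the $u_i$ are integrable in time, so the masses have limits at each removal.

### Running backwards

Take a state with all masses positive and $Z<Z_1/4$, and solve Eq. (5) backwards in time. We have

$$
\frac d{dt}\sum_i\ln m_i=-\frac1h\sum_i\Big(\frac1{m_{i+1}}-\frac1{m_i}\Big)(u_{i+1}-u_i)+\delta\sum_i\Big(\frac h{m_i}-1\Big).
$$

The terms of the first sum are nonnegative. Some mass is at least $h$. So when the smallest mass $m_{\min}$ is small, one of these terms is at least a constant times $m_{\min}^{-1-\alpha}$. The second sum is only $O(m_{\min}^{-1})$. Backwards in time, $\sum\ln m_i$ therefore increases whenever $m_{\min}$ is small, and the solution stays positive.

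Let $Y=\|\bar\psi\|^2$ and $S=\sum_i(h-m_i)_+$. The oscillation of $\bar\psi$ is at most $S$, so $Y\le LS^2/4$. Moreover,

$$
\sum_i(h-m_i)(u_i-h^{-\alpha})\ge\alpha h^{-1-\alpha}\sum_i(h-m_i)_+^2\ge\frac{\alpha h^{-\alpha}S^2}L.
$$

Equation (6) now gives

$$
\tfrac12\dot Y\ge\Big(\frac{4\alpha h^{-\alpha}}{L^2}-\delta\Big)Y.
$$

Under the hypothesis of Result 3, $Y\to0$ as $t\to-\infty$. The trajectory thus comes arbitrarily close to the regular pattern. Continuous dependence on initial data supplies the required open set.

### With noise

Fix $R\ge1$, let $L=R\ell_M$, and choose $N$ with $N^\alpha>\tfrac32R^{2+\alpha}$. The hypothesis of Result 3 then holds, and $h<\ell_M$. In the variables $m_i/L$ and $t/L^{2+\alpha}$, the trajectory just constructed does not depend on $L$. Start the chain near a point of it at which $\ell_0<\ell_M$.

Kurtz's theorem [20] states that a density-dependent chain converges in probability to the solution of its rate equation, uniformly over any finite time interval on which that solution stays where the rates are smooth. So as $L\to\infty$, the chain reaches $Z<Z_1/4$ in time $O(1/\delta)$ with probability tending to one.

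Since $Z$ is linear in the masses, $QZ$ also obeys (D1). Stop the chain when $Z\ge Z_1$ or $n=1$. The stopped $Z$ is a nonnegative supermartingale, so it reaches $Z_1$ with probability at most $1/4$. The mean stopping time is at most $Z_1L^{\alpha-1}=O(1/\delta)$.

Hence $\ell(t)=R\ell_M$ throughout the range (14), with probability at least $3/4-o(1)$. Since $R$ is arbitrary, no constant can replace $\Lambda^{q/2}$ in Eq. (15).
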